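\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Jcal}{\mathcal J}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Xcal}{\mathcal X}
\newcommand{\e}{\varepsilon}
\newcommand{\vt}{\tilde v}
\newcommand{\ut}{\tilde u}
\newcommand{\htil}{\tilde h}
\newcommand{\Ut}{\tilde U}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\step}[1]{\medskip\noindent\emph{Step #1.} }
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Stability of isothermal Riemann shocks]{A short proof of the stability of Riemann shocks for isothermal Euler among inviscid limits of Navier--Stokes flows}
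\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eo, Eun, Kang and Oh proved that weak Riemann shocks of the isothermal Euler system are unique and stable among inviscid limits of Navier--Stokes flows. Their result rests on a contraction property for arbitrarily large perturbations of viscous shocks. We give a short, self-contained proof of both statements. We take a power of the density ratio as the unknown, so that the dissipation becomes a fixed Dirichlet form on the unit interval. An elementary $L^1$ Sobolev inequality then controls the large values of the perturbation, and it also gives the nonlinear Poincar\'e inequality of Kang and Vasseur in a few lines. The contraction follows without truncating the solution and without tail estimates.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the isothermal Navier--Stokes equations on the line, written in mass coordinates:
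\begin{equation}\label{NS}
\left\{
\begin{aligned}
&v^\nu_t-u^\nu_x=0,\\
&u^\nu_t+p(v^\nu)_x=\nu\Big(\frac{u^\nu_x}{(v^\nu)^{1+\alpha}}\Big)_x,
\end{aligned}
\right.
\qquad p(v)=\frac1v .
\end{equation}
The unknowns are the specific volume $v^\nu>0$ and the velocity $u^\nu$. The viscosity is $\nu v^{-\alpha}$, with $\nu>0$ and $\alpha\in[0,1]$. We put $\beta\coloneqq1-\alpha$. Setting $\nu=0$ gives the isothermal Euler system
\begin{equation}\label{Euler}
v_t-u_x=0,\qquad u_t+p(v)_x=0 .
\end{equation}

The relative entropy method of Dafermos \cite{Daf} and DiPerna \cite{DiP} gives the stability of Lipschitz solutions of such systems. With a weight and a shift it also applies to shocks, as long as the competing solutions have strong traces. See Kang--Vasseur \cite{KV16}, and Cheng \cite{Cheng} for the isothermal gas. For inviscid limits no trace assumption is needed. This was shown for $p(v)=v^{-\gamma}$, $\gamma>1$, by Kang--Vasseur \cite{KV21,KV-Inven}, by means of a contraction estimate for viscous shocks that is uniform in $\nu$. Eo--Eun--Kang--Oh \cite{EEKO} settled the isothermal case.

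Estimates of this kind have also been used for small BV solutions \cite{CKV}, for the full Euler system \cite{EEK}, for capillary fluids \cite{EKK} and for planar shocks in two dimensions \cite{CCVW}. Kwon--Meng--Vasseur \cite{KMV} give a streamlined account of the method for the different problem of time-asymptotic stability.

The proofs of the large-perturbation contraction known to us follow the plan of \cite{KV21}. The pressure perturbation is truncated at a small level, and the truncated part is handled by a nonlinear Poincar\'e inequality. That inequality is obtained from a sharp pointwise bound and a constrained polynomial optimization. The errors caused by the truncation are then estimated in the hyperbolic, parabolic and shift terms in turn, using the tails of the profile. The purpose of this paper is to prove the stability and contraction theorems of \cite{EEKO} without the truncation, the tail estimates or the optimization.

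\subsection{Uniqueness and stability of Riemann shocks}
Let the states $(v_\pm,u_\pm)\in\RR^+\times\RR$ and the speed $\sigma$ satisfy the Rankine--Hugoniot and Lax conditions
\begin{equation}\label{RH}
u_--u_+=\sigma(v_+-v_-),\qquad p_+-p_-=\sigma(u_+-u_-),\qquad u_->u_+,
\end{equation}
where $p_\pm\coloneqq p(v_\pm)$. Both shock families are allowed. The Riemann shock is $(\bar v,\bar u)(x-\sigma t)$, where $(\bar v,\bar u)(x)=(v_\pm,u_\pm)$ for $\pm x>0$. Let $\Ut=(\vt,\ut)$ be the profile of a viscous shock with these end states, that is, of a traveling wave of \eqref{NS} with $\nu=1$ and speed $\sigma$. The profile for viscosity $\nu$ is $\Ut^\nu(x)=(\vt^\nu,\ut^\nu)(x)\coloneqq\Ut(x/\nu)$.

Solutions are taken in the class
\begin{multline*}
\Xcal_T\coloneqq\big\{(v,u)\ \big|\ v-\underline v,\ u-\underline u\in L^\infty(0,T;H^1(\RR)),\\
u-\underline u\in L^2(0,T;H^2(\RR)),\quad v,\,v^{-1}\in L^\infty((0,T)\times\RR)\big\},
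\end{multline*}
where $\underline v,\underline u$ are smooth, monotone and equal to $v_\pm,u_\pm$ for $\pm x\ge1$. The existence of such solutions is a separate result \cite[Theorems 1.1 and 1.2]{EEKO}, which we neither use nor reprove.

Let $\Phi(z)\coloneqq z-1-\log z$. For $U_i=(v_i,u_i)$ and $\nu\ge0$, define
\[
E_\nu(U_1|U_2)\coloneqq\Phi\Big(\frac{v_1}{v_2}\Big)+\frac12\Big(u_1-\nu\frac{(v_1)_x}{v_1^{1+\alpha}}-u_2+\nu\frac{(v_2)_x}{v_2^{1+\alpha}}\Big)^2,\qquad E\coloneqq E_1 .
\]
Thus $E_0$ is the relative entropy of \eqref{Euler}, and $E_\nu$ is its Bresch--Desjardins version \cite{BD}.

A limit of $v^\nu$ may be a measure. Suppose that $dv=v_a\,dt\,dx+dv_s$ is the Lebesgue decomposition of a nonnegative measure, and that $V(t,x)$ takes only the values $v_\pm$. Following \cite{KV-Inven,EEKO}, we set
\[
d\Phi(v/V)\coloneqq\Phi(v_a/V)\,dt\,dx+\overline V^{-1}dv_s .
\]
Here $\overline V=\max v_\pm$ on the closure of $\{V=\max v_\pm\}$, and $\overline V=\min v_\pm$ elsewhere. We write $\Mcal$ for finite Radon measures and $\Mcal_{loc}$ for locally finite ones.

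The main theorem is \cite[Theorem 1.3]{EEKO}.

\begin{theorem}\label{thm:inviscid}
Let $\alpha\in[0,1]$ and $(v_-,u_-)\in\RR^+\times\RR$. There is $\e_0>0$ with the following property. Suppose that $(v_+,u_+)$ satisfies \eqref{RH} with $|p_+-p_-|<\e_0$, and that $(v^0,u^0)$ satisfies
\[
\Ecal_0\coloneqq\int_\RR E_0\big((v^0,u^0)|(\bar v,\bar u)\big)\,dx<\infty .
\]
\begin{enumerate}
\item[(i)] There are smooth data $U_0^\nu=(v_0^\nu,u_0^\nu)$, with $v_0^\nu>0$, such that as $\nu\to0$,
\begin{equation}\label{prepared}
U_0^\nu\to(v^0,u^0)\quad\text{a.e.},\qquad \Ecal^\nu\coloneqq\int_\RR E_\nu(U_0^\nu|\Ut^\nu)\,dx\to\Ecal_0 .
\end{equation}
\item[(ii)] Let $T>0$, and let $(v^\nu,u^\nu)\in\Xcal_T$ solve \eqref{NS} with data satisfying \eqref{prepared}. Along a subsequence,
\[
(v^\nu,u^\nu)\rightharpoonup(v_\infty,u_\infty)\quad\text{in }\Mcal_{loc}((0,T)\times\RR),\qquad v_\infty\in L^\infty(0,T;L^\infty(\RR)+\Mcal(\RR)).
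\]
There is $X_\infty\in BV((0,T))$ such that $d\Phi(v_\infty/\bar v(x-X_\infty))\in L^\infty(0,T;\Mcal(\RR))$ and, for a.e.\ $t\in(0,T)$,
\begin{gather}
\int_{x\in\RR}d\Phi\big(v_\infty/\bar v(x-X_\infty)\big)(t)+\frac12\int_\RR|u_\infty(t,x)-\bar u(x-X_\infty(t))|^2\,dx\le C\Ecal_0,\label{stability}\\
|X_\infty(t)-\sigma t|\le\frac{C}{|v_+-v_-|}\Big(\Ecal_0+(1+T)\sqrt{\Ecal_0}\Big).\label{location}
\end{gather}
The constant $C$ depends only on the end states.
\end{enumerate}
\end{theorem}

In particular, if $\Ecal_0=0$, then $X_\infty(t)=\sigma t$ and the limit is the Riemann shock itself. Theorem \ref{thm:inviscid} is deduced from the following contraction property, which is \cite[Theorem 1.4]{EEKO} with a slightly better shift.

\begin{theorem}\label{thm:contraction}
Let $\alpha\in[0,1]$ and $(v_-,u_-)\in\RR^+\times\RR$. There are $\e_0,\delta_0\in(0,1)$ and $C>0$, depending only on $v_-$, with the following property. Suppose that $(v_+,u_+)$ satisfies \eqref{RH} with $\e\coloneqq|p_+-p_-|<\e_0$, and let $\e/\delta_0<\lambda<\delta_0$. Define the smooth monotone weight
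\begin{equation}\label{weight}
a\coloneqq1+\frac\lambda\e\big(\max p_\pm-p(\vt)\big),
\end{equation}
whose limits at infinity are $1$ and $1+\lambda$. Let $T>0$, and let $U=(v,u)\in\Xcal_T$ solve \eqref{NS} with $\nu=1$ and datum $U_0$. Then there is $X\in C^1([0,T])$, with $X(0)=0$, such that for all $t\in[0,T]$,
\begin{multline}\label{contraction}
\int_\RR aE(U^X(t)|\Ut)\,dx+\delta_0\frac\e\lambda\int_0^t\!\!\int_\RR|\sigma a'|\,\Phi(v^X/\vt)\,dx\,d\tau\\
+\delta_0\int_0^t\!\!\int_\RR a\,(v^X)^\beta\big|\big(p(v^X)-p(\vt)\big)_x\big|^2dx\,d\tau\le\int_\RR aE(U_0|\Ut)\,dx,
\end{multline}
where $U^X(t,x)\coloneqq U(t,x+X(t))$. Moreover, for some function $\omega\ge0$,
\begin{equation}\label{shift}
|\dot X(t)-\sigma|\le C\Big(\e+\frac{\omega(t)}{\e^2}\Big),\qquad\|\omega\|_{L^1(0,T)}\le\int_\RR E(U_0|\Ut)\,dx .
\end{equation}
\end{theorem}

\begin{remark}
Estimate \eqref{shift} implies the bound in \cite{EEKO}, which is $|\dot X|\le C\e^{-2}(1+\omega)$ with $\|\omega\|_{L^1}\le\frac{\lambda}{\delta_0\e}\int E(U_0|\Ut)\,dx$. The time integrals in \eqref{contraction} are printed there with upper limit $T$. The intended limit, and the one obtained in the proof there, is $t$.
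\end{remark}

\subsection{Ideas of the proof}
We keep the framework of \cite{KV21,KV-Inven,EEKO}. From it we take the effective velocity, the weight \eqref{weight}, the relative entropy identity and the coordinate $y\in(0,1)$ along the profile. We also take three devices: deriving localized smallness from the shift functional, completing the square in the velocity, and treating large and small dissipation separately. The simplification comes from three changes.

First, we use the unknown $f=\int_1^{\vt/v}\tau^{-\beta/2}\,d\tau$. To leading order, the dissipation is then a multiple of $\int_0^1y(1-y)f_y^2\,dy$, whatever the size of the perturbation. Because the pressure grows at most quadratically in $f$, the Taylor expansions we need hold for all $v>0$. Their remainders are at most quartic in $f$, apart from one near-vacuum term that enters the entropy balance with a good sign.

Second, we apply a weighted $L^1$ Sobolev inequality to two quadratic functions of $f$. Applying it to $f^2$ is Ladyzhenskaya's classical argument \cite{Lad}, and this controls all the remainders. Applying it to the integrand of the shift constraint gives the nonlinear Poincar\'e inequality.

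Third, we define the speed of the shift by dividing the entropy production by the shift functional. The contraction and the bound on the shift then come from a single identity. Up to a factor of two, this is the minimum-norm feedback of control theory \cite{FK}.

Section \ref{sec:contraction} reduces Theorem \ref{thm:contraction} to a functional inequality, which is proved in Section \ref{sec:prop}. Section \ref{sec:limit} proves Theorem \ref{thm:inviscid}, including the parts for which \cite{EEKO} refers to earlier papers. Only textbook results are used without proof.

\section{Proof of Theorem \ref{thm:contraction}: Contraction Property}\label{sec:contraction}

\subsection{Preliminaries}
\subsubsection{Normalization of the speed}
Let $c\coloneqq\sqrt{v_-v_+}$. By \eqref{RH}, $c=1/|\sigma|$. If $\e_0\le p_-/2$, then $v_-/2\le c\le2v_-$. With $\iota\coloneqq\sgn\sigma$, the transformation
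\[
(v,u)(t,x)\longmapsto(c^{-1}v,\ \iota u)(c^\beta t,\ \iota c^{-\alpha}x)
\]
preserves \eqref{NS}, the density $E$ and the form of the weight \eqref{weight}. It takes the shock to one of speed $1$ and amplitude $c\e$. It multiplies the second term of \eqref{contraction} by $c^{1+\alpha}$, and the other three terms by $c^\alpha$.

It is therefore enough to find a universal $\delta\in(0,1/2)$ such that \eqref{contraction}, with $\delta$ in place of $\delta_0$, and \eqref{shift}, with a universal $C$, hold whenever
\begin{equation}\label{normal}
\sigma=1,\qquad\lambda\le\delta,\qquad\kappa\coloneqq\e/\lambda\le\delta .
\end{equation}
The general case follows with $\delta_0=\frac\delta2\min(v_-,1/v_-)$. We assume \eqref{normal} until the end of Section \ref{sec:prop}. In that part of the paper, $C$ and the constants in $O(\cdot)$ are universal. In particular they do not depend on $\delta$.

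\subsubsection{Transformation of the system and the shock profile}
The effective velocity is $h\coloneqq u-v^{-1-\alpha}v_x=u+v^\beta p(v)_x$. Since $(v^{-1-\alpha}v_x)_t=(v^{-1-\alpha}v_t)_x$, the system \eqref{NS} with $\nu=1$ reads
\begin{equation}\label{vh}
v_t=u_x,\qquad h_t=-p(v)_x .
\end{equation}
Let $\htil$ be the effective velocity of $\Ut$, and let $q\coloneqq p(\vt)$. Then
\begin{equation}\label{profile}
\ut'=-\vt'=\vt^2q',\qquad\htil'=q' .
\end{equation}
Hence $\vt^\beta q'=\htil-\ut=q+\vt+\mathrm{const}$. The right side has a limit at $-\infty$, and this limit is zero because $q$ is bounded. As $\sigma=1$, we have $p_-p_+=1$ and $p_+<1<p_-$. It follows that $\vt^\beta q'=(q-p_-)(q-p_+)/q$. In other words,
\begin{equation}\label{y}
y\coloneqq\frac{p_--q}{\e}\qquad\text{satisfies}\qquad y'=\e\,\vt^\alpha\,y(1-y).
\end{equation}
So $y\colon\RR\to(0,1)$ is an increasing diffeomorphism, and the profile converges exponentially to its end states. Note that $a=1+\lambda y$ and that $q,\vt=1+O(\e)$.

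\subsection{Relative entropy method}
Let $\Hcal$ be the set of $U=(v,u)$ such that $\inf v>0$ and $(v-\vt,h-\htil)\in H^1(\RR)\times L^2(\RR)$, with the topology of this product. For $U\in\Hcal$, set
\[
w\coloneqq p(v)-q,\qquad g\coloneqq h-\htil,\qquad j\coloneqq v^\beta p(v)_x-\vt^\beta q',\qquad\phi\coloneqq\Phi(v/\vt).
\]
Then $u-\ut=g-j$ and $E(U|\Ut)=\phi+g^2/2$. The following functionals are continuous on $\Hcal$:
\begin{align*}
Y&\coloneqq-\int_\RR a'\Big(\phi+\frac{g^2}2\Big)dx-\int_\RR aq'(v-\vt-g)\,dx,\\
\Jcal&\coloneqq\int_\RR a'\Big(wg-\phi-\frac{g^2}2\Big)dx-\int_\RR aq'(v-\vt+\vt^2w)\,dx-\int_\RR(aw)_x\,j\,dx,\\
\Gcal&\coloneqq\int_\RR a'\phi\,dx,\qquad\qquad\Dcal\coloneqq\int_\RR av^\beta w_x^2\,dx .
\end{align*}
For a solution $U\in\Xcal_T$, \eqref{vh} gives $v_t\in L^2(0,T;H^1)$ and $h_t\in L^\infty(0,T;L^2)$. Therefore $(t,\xi)\mapsto U(t,\cdot+\xi)$ is continuous from $[0,T]\times\RR$ to $\Hcal$.

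\begin{lemma}\label{lem:entropy}
If $U\in\Xcal_T$ solves \eqref{vh} and $X\in C^1([0,T])$, then $\int aE(U^X|\Ut)\,dx$ is absolutely continuous in time, and
\[
\frac d{dt}\int_\RR aE(U^X|\Ut)\,dx=(\dot X-1)\,Y(U^X)+\Jcal(U^X).
\]
\end{lemma}

\begin{proof}
Change variables so that the shift acts on the smooth functions $a,\vt,\htil$. The regularity of $v_t$ and $h_t$ then justifies the chain rule. We have $\partial_v\Phi(v/\vt)=-w$ and $\vt'\partial_{\vt}\Phi(v/\vt)=q'(v-\vt)$. After changing variables back, the derivative is $\dot XY+I$, where $I=\int a(-wv_t+gh_t)\,dx$ and the solution is evaluated at $(t,x+X(t))$.

By \eqref{vh} and \eqref{profile}, $v_t=(g-j)_x+\vt^2q'$ and $h_t=-w_x-q'$. Both $w$ and $g-j=u-\ut$ lie in $H^1$, so we may integrate by parts:
\[
I=\int_\RR a'wg\,dx-\int_\RR(aw)_x\,j\,dx-\int_\RR aq'(\vt^2w+g)\,dx=\Jcal-Y.\qedhere
\]
\end{proof}

\subsection{Main proposition}

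\begin{proposition}\label{prop:main}
There is a universal $\delta\in(0,1/2)$ such that, under \eqref{normal}, every $U\in\Hcal$ with $|Y(U)|\le\e^2$ satisfies
\[
\Fcal(U)\coloneqq\Jcal(U)+\delta\kappa\,\Gcal(U)+\delta\,\Dcal(U)\le\frac C\e\,Y(U)^2 .
\]
\end{proposition}

\subsection{Proof of Theorem \ref{thm:contraction} from Proposition \ref{prop:main}}
Write $\Fcal_+=\max(\Fcal,0)$, and define on $\Hcal$
\[
S\coloneqq-\frac{2\Fcal_+}{Y}\quad\text{if }Y\ne0,\qquad S\coloneqq0\quad\text{if }Y=0 .
\]
By Proposition \ref{prop:main}, $SY=-2\Fcal_+$ everywhere, and $|S|\le C|Y|/\e$ where $|Y|\le\e^2$. Thus $S$ is continuous on $\Hcal$, and
\begin{equation}\label{S}
|S|\le C\e+2\e^{-2}|\Fcal| .
\end{equation}
Along the solution, $v^{\pm1}$ is bounded in $L^\infty$, $v_x$ in $L^2$, and $h$ in $L^2+L^\infty$. These bounds are translation invariant, and $a',q'\in L^1\cap L^\infty$. So $\Fcal(U(t,\cdot+\xi))$ is bounded on $[0,T]\times\RR$, and by \eqref{S} so is $S(U(t,\cdot+\xi))$. Peano's theorem gives $X\in C^1([0,T])$ with
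\[
\dot X=1+S(U^X),\qquad X(0)=0 .
\]
For this shift, with all functionals evaluated at $U^X$, Lemma \ref{lem:entropy} becomes
\[
\frac d{dt}\int_\RR aE(U^X|\Ut)\,dx+\delta\kappa\,\Gcal+\delta\,\Dcal=\Fcal-2\Fcal_+=-|\Fcal| .
\]
Integration in time gives \eqref{contraction}. It also gives $\int_0^T|\Fcal|\,dt\le2\int E(U_0|\Ut)\,dx$. By \eqref{S}, estimate \eqref{shift} holds with $\omega=|\Fcal(U^X)|/2$.\qed

\section{Proof of Proposition \ref{prop:main}}\label{sec:prop}

For a function $z$ of $y\in(0,1)$ we write
\[
\av z\coloneqq\int_0^1z\,dy,\qquad\|z\|\coloneqq\av{z^2}^{1/2},\qquad[z]\coloneqq\av{y(1-y)z_y^2}^{1/2}.
\]

\subsection{A nonlinear Poincar\'e inequality}

\begin{lemma}\label{lem:poincare}
Let $f$ be bounded and locally absolutely continuous on $(0,1)$, with $[f]<\infty$. Let $\kappa>0$, and put
\begin{equation}\label{Nm}
N\coloneqq\big(\|f\|^2+[f]^2\big)^{1/2},\qquad m\coloneqq\frac1\kappa\av{f^2}+2\av f .
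\end{equation}
Then
\begin{gather}
\|f^2\|\le2\|f\|N,\label{lady}\\
\frac1\kappa\av{f^3}+2\|f\|^2\le\sqrt2\,[f]^2+|m|\,\|f\|\Big(1+\frac{[f]}\kappa\Big).\label{cubic}
\end{gather}
\end{lemma}

\begin{proof}
We use two classical inequalities, valid for any $z$ satisfying the same hypotheses as $f$:
\begin{equation}\label{linear}
\|z-\av z\|\le\frac{[z]}{\sqrt2},\qquad\qquad\|z-\av z\|\le\av{\sqrt{y(1-y)}\,|z_y|}.
\end{equation}
The first follows from the Cauchy--Schwarz inequality and Fubini's theorem:
\[
\|z-\av z\|^2=\iint_{y_1<y_2}\big(z(y_2)-z(y_1)\big)^2\le\iint_{y_1<y_2}(y_2-y_1)\int_{y_1}^{y_2}z_y^2\,dy=\frac{[z]^2}2 .
\]
For the second, apply Minkowski's inequality to
\[
z(y)-\av z=\int_0^1z_y(\tau)\big(\mathbf 1_{\{\tau<y\}}-(1-\tau)\big)\,d\tau ,
\]
noting that the kernel has norm $\sqrt{\tau(1-\tau)}$ in $L^2(dy)$.

The second inequality with $z=f^2$ gives $\|f^2\|^2\le\|f\|^4+4\|f\|^2[f]^2$, and \eqref{lady} follows.

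Now take $z=f^2/\kappa+2f$. Then $\av z=m$, $z_y=2(1+f/\kappa)f_y$ and $\|1+f/\kappa\|^2=1+m/\kappa$. The same inequality gives
\[
\|z-m\|\le2\sqrt{1+m/\kappa}\;[f]\le\big(2+|m|/\kappa\big)[f].
\]
The left side of \eqref{cubic} equals
\[
\av{fz}=\av{(f-\av f)(z-m)}+m\av f\le\|f-\av f\|\big(2+|m|/\kappa\big)[f]+|m|\,\|f\| .
\]
Since $\|f-\av f\|\le\min\big([f]/\sqrt2,\|f\|\big)$, this proves \eqref{cubic}.
\end{proof}

Inequality \eqref{cubic} takes the place of \cite[Proposition 3.3]{KV21}. What matters about its constant is that $\sqrt2<3/2$.

\subsection{Global expansion of the relative quantities}
From now on,
\[
r\coloneqq\frac\vt v,\qquad s\coloneqq r-1,\qquad f\coloneqq\int_1^r\tau^{-\beta/2}\,d\tau,\qquad\psi\coloneqq\phi\,\mathbf 1_{\{r<4/5\}} .
\]
Since $\phi=\log r-s/r$, all of these are functions of $r$ alone.

\begin{lemma}\label{lem:pointwise}
For all $r>0$ and $\beta\in[0,1]$,
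\begin{gather}
s=f+O(f^2),\qquad\phi=\frac{s^2}2-\frac23f^3+\psi+O(f^4),\label{expand}\\
f^2\le C\big(\phi+f^2\sqrt\phi\,\big),\qquad\frac{|s|}r\le C\big(\phi+\sqrt\phi\,\big),\label{coercive}\\
\max\Big(\phi,\ \frac{s^2}r,\ \frac{s^2}{r^\beta}\Big)\le\frac54f^2+C\psi .\label{quadratic}
\end{gather}
\end{lemma}

\begin{proof}
We check \eqref{expand} and \eqref{coercive} in three ranges.
\begin{itemize}
\item For $4/5\le r\le2$, Taylor's formula gives $f=s+O(s^2)$ and $\phi=s^2/2-2s^3/3+O(s^4)$. The quantities $|f|$, $|s|$ and $\sqrt\phi$ are comparable.
\item For $r>2$, both $f$ and $\phi$ are bounded below by a positive constant. Also $\phi\le s\le Cf^2$, because $f\ge2(\sqrt r-1)$.
\item For $r<4/5$, we have $1/5\le|s|\le|f|\le2$ and $\psi=\phi\ge1/(Cr)$.
\end{itemize}
In each range \eqref{expand} and \eqref{coercive} follow.

For \eqref{quadratic}, note first that $\phi\le\phi+\Phi(r)=s^2/r$. If $r\ge1$, then $s^2/r\le s^2/r^\beta\le f^2$. If $r\le1$, then $s^2/r^\beta\le s^2/r\le f^2/r$. The last quantity is at most $\frac54f^2$ for $r\ge4/5$, and at most $C\psi$ for $r<4/5$.
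\end{proof}

Fix $U\in\Hcal$, and regard all functions as functions of the variable $y$ in \eqref{y}. Since $r^{\pm1}$ is bounded and $r_x\in L^2(\RR)$, the function $f$ satisfies the hypotheses of Lemma \ref{lem:poincare}. Define $N$ and $m$ by \eqref{Nm}, with $\kappa=\e/\lambda$.

\begin{lemma}\label{lem:change}
For every $U\in\Hcal$,
\begin{align}
\frac Y\e&=-\frac1\kappa\av{\phi+\frac{g^2}2}-\av{a\vt\,\frac sr+ag},\label{Y}\\
\frac\Fcal\e&\le\frac1\kappa\av{qsg-\phi-\frac{g^2}2}+\frac54\|f\|^2-[f]^2+C\delta N^2+C\av\psi.\label{F}
\end{align}
\end{lemma}

\begin{proof}
We have $a'dx=\lambda\,dy$ and $q'dx=-\e\,dy$. Also
\[
w=qs,\qquad v-\vt=-\vt\,\frac sr,\qquad v-\vt+\vt^2w=\vt\,\frac{s^2}r .
\]
These identities give \eqref{Y}, as well as
\[
\frac\Fcal\e=\frac1\kappa\av{qsg-\phi-\frac{g^2}2}+\av{a\vt\,\frac{s^2}r+\delta\phi}-\frac1\e\av{(aw)_y\,j}+\frac\delta\e\av{av^\beta y'w_y^2}.
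\]
By \eqref{quadratic}, the second term is at most $(\frac54+C\delta)\|f\|^2+C\av\psi$. For the last two terms, we use $p(v)=qr$ and \eqref{y} to compute
\begin{align*}
(aw)_y&=aq\big(r_y+(\lambda/a-\e\vt)s\big),&j&=\e\,y(1-y)\,r^{-\beta}\big(r_y-\e\vt(r-r^\beta)\big),\\
w_y&=q\,(r_y-\e\vt s),&v^\beta y'&=\e\,y(1-y)\,r^{-\beta}\vt .
\end{align*}
Now $f_y=r^{-\beta/2}r_y$, and $|r-r^\beta|\le|s|$ because $r^\beta$ lies between $1$ and $r$. Hence each of $\e^{-1}\av{(aw)_y\,j}$ and $\e^{-1}\av{av^\beta y'w_y^2}$ has the form
\[
\av{aq\,y(1-y)(f_y+A)(f_y+B)},\qquad|A|+|B|\le C\delta\,r^{-\beta/2}|s| .
\]
Since $aq=1+O(\delta)$, Young's inequality and \eqref{quadratic} show that such an expression equals $[f]^2+O(\delta)(N^2+\av\psi)$. This proves \eqref{F}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}
Assume that $|Y|\le\e^2$. We take $\delta$ small, and use $\e=\kappa\lambda\le\kappa\le\delta$ without further comment.

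\step{1: smallness in the shock layer}
Let $M\coloneqq\av{\phi+g^2/2}^{1/2}$. By \eqref{Y} and \eqref{coercive}, $M^2/\kappa\le\kappa+C(M^2+M)$. Hence $M\le C\kappa$, that is,
\begin{equation}\label{small}
\av\phi+\|g\|^2\le C\kappa^2 .
\end{equation}
By \eqref{coercive} and \eqref{lady},
\[
\|f\|^2\le C\av\phi+C\av\phi^{1/2}\|f^2\|\le C\kappa^2+C\kappa\|f\|N .
\]
Therefore
\begin{equation}\label{smallf}
\|f\|\le C\kappa(1+N).
\end{equation}

\step{2: the case $N\ge1$}
Here $\|f\|\le C\kappa N$. By \eqref{expand} and \eqref{lady}, $\|s\|\le\|f\|+C\|f^2\|\le C\kappa N^2$. Together with \eqref{small}, this gives $\kappa^{-1}\av{qsg}\le C\kappa N^2$. Since $[f]^2=N^2-\|f\|^2$ and $\psi\le\phi$, inequality \eqref{F} yields
\[
\frac\Fcal\e\le-(1-C\delta)N^2-\Big(\frac1\kappa-C\Big)\av\phi\le0 .
\]

\step{3: the case $N\le1$}
By \eqref{smallf}, \eqref{lady} and \eqref{expand},
\begin{equation}\label{bounds}
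\|f\|\le C\kappa,\qquad\|f^2\|+\|qs-f\|\le C\kappa N,\qquad\av{|f|^3+f^4}\le C\kappa^2N .
\end{equation}
Define $\Gamma\ge0$ by $\Gamma^2\coloneqq\av\psi+\frac12\|g-qs\|^2$. Then \eqref{small} and \eqref{bounds} give
\begin{equation}\label{Gamma}
\Gamma\le C\kappa,\qquad\|g-f\|\le C(\Gamma+\kappa N).
\end{equation}
Completing the square and using \eqref{expand}, we find
\[
\av{qsg-\phi-\frac{g^2}2}=\av{\frac{q^2s^2}2-\phi}-\frac12\|g-qs\|^2\le\frac23\av{f^3}-\Gamma^2+C\|f^2\|^2+C\e\|s\|^2 .
\]
By \eqref{bounds}, the last two terms are at most $C(\kappa^2+\e)N^2\le C\kappa\delta N^2$. So \eqref{F} gives
\[
\frac\Fcal\e\le\frac2{3\kappa}\av{f^3}+\frac54\|f\|^2-[f]^2-\frac{\Gamma^2}{2\kappa}+C\delta N^2 .
\]
We now apply \eqref{cubic}. Its last term is at most $C|m|N$, because $\|f\|\le\min(N,C\kappa)$. Both $\frac43-\frac54$ and $1-\frac{2\sqrt2}3$ exceed $\frac1{20}$, and therefore
\begin{equation}\label{almost}
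\frac\Fcal\e\le-\Big(\frac1{20}-C\delta\Big)N^2-\frac{\Gamma^2}{2\kappa}+C|m|N .
\end{equation}

It remains to compare $m$ with $Y$. By \eqref{Y},
\[
m+\frac Y\e=\frac1\kappa\av{\frac{f^2}2-\phi}+\frac1{2\kappa}\av{(f+g)(f-g)}+\av{f-a\vt\,\frac sr}+\av{f-ag}.
\]
For the four terms we use, in order,
\begin{align*}
|f^2/2-\phi|&\le\psi+C(|f|^3+f^4),&\|f+g\|&\le C\kappa,\\
|f-a\vt s/r|&\le C(\delta|f|+f^2+\psi),&|f-ag|&\le\delta|f|+2|f-g| .
\end{align*}
The first of these follows from \eqref{expand}. The third follows from $s/r=s-s^2/r$, \eqref{expand} and \eqref{quadratic}. By \eqref{bounds} and \eqref{Gamma}, each of the four terms is $O(\Gamma+\delta N)$. Thus $|m|\le|Y|/\e+C(\Gamma+\delta N)$. Inserting this in \eqref{almost} and using Young's inequality, we conclude that for small $\delta$,
\[
\frac\Fcal\e\le-\Big(\frac1{40}-C\delta\Big)N^2-\Big(\frac1{2\kappa}-C\Big)\Gamma^2+C\frac{Y^2}{\e^2}\le C\frac{Y^2}{\e^2}.
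\]
This proves Proposition \ref{prop:main}, and with it Theorem \ref{thm:contraction}.\qed

\section{Proof of Theorem \ref{thm:inviscid}: Inviscid Limits and Stability}\label{sec:limit}

We drop the normalization \eqref{normal}. Fix $\lambda=\delta_0/2$, and decrease $\e_0$ so that $\e_0\le\delta_0^2/2$. Then Theorem \ref{thm:contraction} applies. In this section $C$ may depend on the end states, but not on $\nu$, $T$ or the data.

\subsection{Well-prepared initial data}
The map $\Theta(z)\coloneqq\sgn(z-1)\sqrt{2\Phi(z)}$ is a smooth diffeomorphism from $(0,\infty)$ onto $\RR$, and
\[
2\Ecal_0=\|\Theta(v^0/\bar v)\|_{L^2}^2+\|u^0-\bar u\|_{L^2}^2 .
\]
Choose $\theta_k,b_k\in C_c^\infty(\RR)$ that converge in $L^2$ and a.e.\ to $\Theta(v^0/\bar v)$ and $u^0-\bar u$, respectively. Put $\zeta_k\coloneqq\Theta^{-1}(\theta_k)$ and $U^{\nu,k}\coloneqq(\zeta_k\vt^\nu,\ \ut^\nu+b_k)$. Then $2E_\nu(U^{\nu,k}|\Ut^\nu)=\theta_k^2+(b_k-e_{\nu,k})^2$, where
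\[
e_{\nu,k}=\nu(\vt^\nu)^{-\alpha}\Big(\zeta_k^{-1-\alpha}\zeta_k'+(\zeta_k^{-\alpha}-1)\frac{(\vt^\nu)'}{\vt^\nu}\Big).
\]
Since $\|(\vt^\nu)'\|_{L^2}=\nu^{-1/2}\|\vt'\|_{L^2}$, we have $\|e_{\nu,k}\|_{L^2}\le C_k\sqrt\nu$ for $\nu\le1$. Let $k(\nu)\to\infty$ so slowly that $C_{k(\nu)}\sqrt\nu\to0$. Then $U_0^\nu\coloneqq U^{\nu,k(\nu)}$ satisfies \eqref{prepared}. This proves (i).

\subsection{Uniform estimates}
Apply Theorem \ref{thm:contraction} to $(v^\nu,u^\nu)(\nu t,\nu x)$ on $[0,T/\nu]$, and let $X$ be the resulting shift. Set
\[
X_\nu(t)\coloneqq\nu X(t/\nu),\qquad(V^\nu,H^\nu)(t,x)\coloneqq(\vt,\htil)\Big(\frac{x-X_\nu(t)}\nu\Big),
\]
and
\[
h^\nu\coloneqq u^\nu+\nu(v^\nu)^\beta p(v^\nu)_x,\qquad\phi^\nu\coloneqq\Phi(v^\nu/V^\nu),\qquad w^\nu\coloneqq p(v^\nu)-p(V^\nu).
\]
Recall that $1\le a\le2$ and $\frac\e\lambda|a'|=|p(\vt)'|$. After rescaling, \eqref{contraction} and \eqref{shift} give
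\begin{gather}
\sup_{t\in[0,T]}\int_\RR\Big(\phi^\nu+\frac12|h^\nu-H^\nu|^2\Big)dx\le2\Ecal^\nu,\label{u1}\\
\int_0^T\!\!\int_\RR\Big(|p(V^\nu)_x|\,\phi^\nu+\nu(v^\nu)^\beta|w^\nu_x|^2\Big)dx\,dt\le C\Ecal^\nu,\label{u2}\\
X_\nu(0)=0,\qquad\int_0^T|\dot X_\nu|\,dt\le C(T+\Ecal^\nu).\label{u3}
\end{gather}
By \eqref{u3} and Helly's theorem, a subsequence of $X_\nu$ converges at every point of $[0,T]$ to a function $X_\infty$ of bounded variation. For every $t$, it follows that
\begin{equation}\label{VH}
(V^\nu,H^\nu)\to(V,H)\coloneqq(\bar v,\bar u)(x-X_\infty(t))\qquad\text{boundedly and for a.e.\ }x .
\end{equation}

Next, $(v^\nu)^\beta\le1+v^\nu\le C(1+\phi^\nu)$. On any rectangle $Q=(0,T)\times(-R,R)$ we therefore have
\[
\iint_Q|u^\nu-h^\nu|\le C\sqrt\nu\Big(\iint_Q(1+\phi^\nu)\Big)^{\frac12}\Big(\nu\iint_Q(v^\nu)^\beta|w_x^\nu|^2\Big)^{\frac12}+C\nu\iint_Q(1+\phi^\nu)|p(V^\nu)_x| .
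\]
By \eqref{u1}, \eqref{u2} and $\int|p(V^\nu)_x|\,dx=\e$, we obtain
\begin{equation}\label{uh}
u^\nu-h^\nu\to0\qquad\text{in }L^1(Q).
\end{equation}

\subsection{Convergence and proof of \eqref{stability}}
Let $K\coloneqq2\max v_\pm$, and write $v^\nu=\min(v^\nu,K)+(v^\nu-K)_+$. Since $\Phi'\ge1/2$ on $[2,\infty)$,
\begin{equation}\label{split}
\Phi\big(\min(v^\nu,K)/V^\nu\big)\le\phi^\nu,\qquad(v^\nu-K)_+\le K\phi^\nu .
\end{equation}
By \eqref{u1}, along a further subsequence we have the weak-$*$ limits
\[
\min(v^\nu,K)\rightharpoonup v_b\ \text{ in }L^\infty,\qquad(v^\nu-K)_+\rightharpoonup\mu\ \text{ in }\Mcal,\qquad h^\nu-H^\nu\rightharpoonup g_\infty\ \text{ in }L^2
\]
on $(0,T)\times\RR$. By \eqref{VH} and \eqref{uh}, $(v^\nu,u^\nu)$ converges in $\Mcal_{loc}$ to
\[
(v_\infty,u_\infty)\coloneqq(v_b+\mu,\ H+g_\infty).
\]
Moreover, $\min(v^\nu,K)/V^\nu\rightharpoonup v_b/V$ weakly-$*$ in $L^\infty$.

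Extend $\Phi$ by $+\infty$ on $(-\infty,0]$. On bounded sets, the functional $(z,g)\mapsto\iint(\Phi(z)+g^2/2)$ is convex, and it is lower semicontinuous on $L^2\times L^2$ by Fatou's lemma. So it is weakly lower semicontinuous. For every open interval $I\subset(0,T)$, \eqref{u1} and \eqref{split} thus give
\begin{equation}\label{lsc}
\int_I\!\int_\RR\Big(\Phi(v_b/V)+\frac{g_\infty^2}2\Big)dx\,dt\le2\Ecal_0|I|,\qquad\mu(I\times\RR)\le2K\Ecal_0|I| .
\end{equation}
Since $\Phi'\le1$, $\mu\ge0$ and $V,\overline V\ge\min v_\pm$, we have the inequality of measures
\[
d\Phi(v_\infty/V)\le\Phi(v_b/V)\,dt\,dx+\frac{d\mu}{\min v_\pm}.
\]
Hence the nonnegative measure $d\Phi(v_\infty/V)+\frac12g_\infty^2\,dt\,dx$ gives mass at most $C\Ecal_0|I|$ to each strip $I\times\RR$. It therefore disintegrates with respect to $dt$, and almost every slice has mass at most $C\Ecal_0$. This proves \eqref{stability}, and shows that $d\Phi(v_\infty/V)\in L^\infty(0,T;\Mcal(\RR))$. The same argument applied to $\mu$ gives $v_\infty\in L^\infty(0,T;L^\infty(\RR)+\Mcal(\RR))$.

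\subsection{Proof of \eqref{location}}
As in \cite{KV-Inven,EEKO}, we locate the shock by testing the first equation of \eqref{NS}. By \eqref{u3}, there is $R$ with $1\le R\le C(1+T+\Ecal_0)$ such that $|X_\nu|\le R$ for all small $\nu$. Let $\chi$ be the continuous function that equals $1$ on $[-R,R]$, vanishes outside $[-2R,2R]$, and is affine on the two remaining intervals. For fixed $t$, define the linear functional
\[
L(v,u)\coloneqq\int_\RR\chi\,\big(v(t,x)-v(0,x)\big)\,dx+\int_0^t\!\!\int_\RR\chi'u\,dx\,d\tau .
\]
Since $v^\nu_t=u^\nu_x$, we have $L(v^\nu,u^\nu)=0$. The second inequality in \eqref{coercive} gives $|v^\nu-V^\nu|\le C(\phi^\nu+\sqrt{\phi^\nu})$. Using \eqref{u1}, \eqref{uh} and $\|\chi'\|_{L^2}\le\sqrt2$, we obtain, as $\nu\to0$,
\[
|L(V^\nu,H^\nu)|=|L(v^\nu-V^\nu,u^\nu-H^\nu)|\le C\big(\Ecal^\nu+\sqrt{R\,\Ecal^\nu}+T\sqrt{\Ecal^\nu}\big)+o(1).
\]
On the other hand, by \eqref{VH}, $X_\infty(0)=0$ and \eqref{RH},
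\[
L(V^\nu,H^\nu)\to L(V,H)=(v_--v_+)X_\infty(t)+(u_--u_+)t=(v_--v_+)\big(X_\infty(t)-\sigma t\big).
\]
Since $\sqrt{R\,\Ecal_0}\le C\big(\Ecal_0+(1+T)\sqrt{\Ecal_0}\big)$, estimate \eqref{location} follows. Theorem \ref{thm:inviscid} is proved.\qed

\end{document}
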